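\documentclass[10pt,reqno]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\ann}{Ann}

\title{ON PERIODIC DECOMPOSITIONS AND PERFECT COLOURINGS OF GRIDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2004, Svetlana Puzynina proved that the matrix of any perfect colouring of the square grid is also the matrix of a fully periodic one. We decide whether this theorem extends to higher dimensions. First, reducing modulo primes, we obtain periodic decompositions whose components take finitely many values. Then we use them to extend the theorem to the cubic grid $\Z^3$ and to every Cayley graph of $\Z^2$. Finally, we show that it is false for the grid $\Z^n$ whenever $n\geq 60$. In each of these dimensions it is undecidable whether a given matrix belongs to a perfect colouring.
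\end{abstract}

\maketitle

\section{Introduction}

A colouring of a graph is perfect if the colour of a vertex determines how many neighbours of each colour it has. The square grid has non-periodic perfect colourings, but Puzynina \cite{Puz04} showed that each of them can be replaced by a fully periodic one with the same parameters. This is a counterpart of the periodic tiling conjecture in which the graph is fixed and the number of colours is arbitrary. Our subject is whether the same holds for the grids of higher dimension.

We begin by fixing the language.

\subsection{Perfect colourings}

We write $\Z_M=\Z/M\Z$ and denote the standard basis of $\Z^d$ by $e_1,\ldots,e_d$. A function on $\Z^d$ is \emph{fully periodic} if it is invariant under a subgroup of finite index.

Let $D\subset\Z^d\setminus\{0\}$ be a finite generating set with $D=-D$. In the \emph{Cayley graph} of $D$, the neighbours of $x$ are the points of $x+D$. The choice $D=\{\pm e_1,\ldots,\pm e_d\}$ gives the \emph{grid} $\Z^d$. A surjective colouring of the vertices with colours $1,\ldots,k$ is \emph{perfect with matrix $S$} if each vertex of colour $i$ has exactly $S_{ij}$ neighbours of colour $j$. Identifying the colours with the standard row vectors of $\Z^k$, we may write this condition on a colouring $\eta$ as
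\begin{equation}\label{eq:perfect}
\sum_{u\in D}\eta(x+u)=\eta(x)S\qquad\forall\,x\in\Z^d.
\end{equation}
Let $\cP(S)$ be the set of colourings, surjective or not, that satisfy \eqref{eq:perfect}. It is compact and invariant under translations. Since the graph is connected, the matrix of a perfect colouring is irreducible. Conversely, if $S$ is irreducible, then all elements of $\cP(S)$ are surjective.

\subsection{The algebraic viewpoint}

Laurent polynomials act on functions $\eta:\Z^d\to\R^k$ by the rule $(X^u\eta)(x)=\eta(x-u)$. Those that send $\eta$ to zero form the ideal $\ann(\eta)$. With $\Delta=\sum_{u\in D}X^u$, equation \eqref{eq:perfect} reads $\Delta\eta=\eta S$. Hence a perfect colouring is annihilated by $\mu_S(\Delta)$, where $\mu_S$ is the minimal polynomial of $S$.

By a theorem of Kari and Szabados \cite{KS}, a finitely valued integer configuration with a non-zero annihilator is a sum of periodic functions. The summands may take infinitely many values. Colle \cite{Colle} overcame this in his work on nonexpansive lines. Reduction modulo a large prime loses no information about the configuration, yet it places all summands on a finite alphabet, and one may then pass to limits of all summands at once.

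\subsection{The periodisation problem}

\begin{question}\label{q}
Is the matrix of a perfect colouring of the grid $\Z^n$ always the matrix of a fully periodic perfect colouring of $\Z^n$?
\end{question}

The same may be asked of any Cayley graph of $\Z^d$. Puzynina gave a positive answer for the square grid \cite{Puz04} and for the triangular and hexagonal grids \cite{Puz11}. For certain larger neighbourhoods in the plane, all perfect colourings are fully periodic \cite{Axe,Puz09,HK23}. For two colours and an arbitrary $D\subset\Z^2$, a positive answer follows from a theorem of Greenfeld and Tao \cite{GTvar} that extends Bhattacharya's proof of the periodic tiling conjecture in $\Z^2$ \cite{Bha}. The counterexamples to that conjecture \cite{GTce,OAI} rely on a free choice of the tile, so they do not answer Question~\ref{q}.

To our knowledge, the question was open for every $n\geq3$, and also for general Cayley graphs of $\Z^2$ with more than two colours.

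\subsection{Our contributions}

Let $d\geq2$. We call $D$ \emph{sharp} if, for every linear subspace $V\subset\R^d$ of dimension $d-2$, some vertex $u$ of $\conv(D)$ satisfies $(u+V)\cap\conv(D)=\{u\}$.

The proof of our positive result bears a resemblance to \cite{Colle}: we first reach finite alphabets by reduction modulo primes, and then work in the joint orbit closure of the summands. Here the summands have to remain real, because their positivity matters. We therefore use the primes to change the colouring while keeping its matrix.

\begin{theorem}\label{thm1}
Let $D$ be sharp and let $S$ be the matrix of a perfect colouring of its Cayley graph. Then some $\eta\in\cP(S)$ has a decomposition $\eta=\varphi_1+\cdots+\varphi_m$ in which each $\varphi_i:\Z^d\to\R^k$ takes finitely many values, has $d-1$ linearly independent periods, and is fully periodic modulo $\Z^k$.
\end{theorem}

From Theorem~\ref{thm1} we deduce periodisation.

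\begin{theorem}\label{thm2}
If $D$ is sharp, then the matrix of any perfect colouring of its Cayley graph is the matrix of a fully periodic perfect colouring of that graph.
\end{theorem}

\begin{corollary}
Question~\ref{q} has a positive answer for the grid $\Z^3$ and for every Cayley graph of $\Z^2$. For these graphs it is decidable whether a given matrix belongs to a perfect colouring.
\end{corollary}
\begin{proof}
For $d=2$ we have $V=\{0\}$, so every $D$ is sharp. For the grid $\Z^3$, let $V=\R v$ and choose $i$ with $|v_i|$ minimal. Then $|v_i|<\sum_{j\neq i}|v_j|$, so $\|e_i+tv\|_1>1$ for all $t\neq0$, and $D$ is sharp. Decidability follows from Lemma~\ref{lem:wang}.
\end{proof}

In general, however, the answer is negative.

\begin{theorem}\label{thm3}
Let $n\geq60$. No algorithm decides whether a given matrix belongs to a perfect colouring of the grid $\Z^n$. Moreover, some matrix belongs to a perfect colouring of $\Z^n$ but to no fully periodic one. Both statements hold for symmetric matrices with zero diagonal.
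\end{theorem}

\begin{corollary}
Let $n\geq60$. It is undecidable whether the grid $\Z^n$ covers a given finite multigraph. Some finite multigraph is covered by $\Z^n$ but by no quotient of $\Z^n$ by a subgroup of finite index.
\end{corollary}
\begin{proof}
Let $S$ be the adjacency matrix of a connected loopless multigraph. A covering by $\Z^n$ induces a perfect colouring with matrix $S$, which is fully periodic if the covering factors through a finite quotient. Conversely, in such a colouring the edges between colours $i$ and $j$ form an $S_{ij}$-regular bipartite graph. By K\H{o}nig's theorem it splits into $S_{ij}$ perfect matchings, and this defines a covering. Now apply Theorem~\ref{thm3}.
\end{proof}

We have not optimised the number $60$, and we do not settle the individual dimensions $4\leq n\leq59$.

Several ingredients come from earlier work. Lemma~\ref{lem:frob} is a matrix form of the dilation argument of \cite{Sze,KS}. Decompositions with several independent periods were obtained by Herva and Kari \cite{HK24}. The averaging in the proof of Theorem~\ref{thm2} goes back to \cite{Bha,GTstr}, and Tan and Zhang \cite{TZ} use it along hyperplanes for joint co-tiles. The encoding of dominoes by two valuations is an idea of Aanderaa and Lewis \cite{AL}, used for tilings by Greenfeld and Tao \cite{GTund}. We prove the version that we need.

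\section{Background}

This section collects known results and some quick consequences of them.

\subsection{Annihilators and averages}

The following form of the theorem of Kari and Szabados is stated in \cite{Kari}.

\begin{theorem}[Kari and Szabados \cite{KS}]\label{thm:KS}
Let $c:\Z^d\to\Z$ take finitely many values, let $f\in\ann(c)$ and let $u\in\supp(f)$. Then $c$ is annihilated by a product of binomials $X^{t}-1$ in which each $t$ is non-zero and parallel to $u'-u$ for some $u'\in\supp(f)\setminus\{u\}$.
\end{theorem}

\begin{lemma}[cf.\ Laczkovich and R\'ev\'esz \cite{LR}]\label{lem:split}
Let $\varphi:\Z^d\to\R^k$ be bounded and annihilated by $(X^{t_1}-1)\cdots(X^{t_s}-1)$. Then $\varphi=\varphi_1+\cdots+\varphi_s$, where each $\varphi_j$ is bounded, is invariant under $t_j$, and satisfies $\ann(\varphi)\subset\ann(\varphi_j)$.
\end{lemma}
\begin{proof}
Let $\varphi_1$ be a pointwise limit of a subsequence of $\frac1N\sum_{j<N}X^{jt_1}\varphi$. It has the three properties. Put $Q=\prod_{j\geq2}(X^{t_j}-1)$. Since $Q\varphi$ is invariant under $t_1$, we have $Q\varphi_1=Q\varphi$. So $Q$ annihilates $\varphi-\varphi_1$, and we conclude by induction.
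\end{proof}

\begin{theorem}[Furstenberg \cite{Fur}]\label{thm:fur}
If $a,b\geq2$ are multiplicatively independent integers and $\theta$ is irrational, then $\{a^ib^j\theta:i,j\geq0\}$ is dense modulo $1$.
\end{theorem}

\subsection{Harmonic increments}

\begin{lemma}\label{lem:harm}
Let $f:\Z^d\to\Z_M$ and let $\delta_i(x)$ be integers congruent to $f(x+e_i)-f(x)$. Assume that either $M\geq5$ and all $\delta_i(x)$ lie in $\{-1,0,1\}$, or $M=4$ and all lie in $\{0,1\}$. If $\sum_i\bigl(\delta_i(x)-\delta_i(x-e_i)\bigr)=0$ for every $x$, then each $\delta_i$ is constant.
\end{lemma}
\begin{proof}
The integer $\delta_i(x)+\delta_j(x+e_i)-\delta_i(x+e_j)-\delta_j(x)$ is a multiple of $M$ of absolute value less than $M$, so it vanishes. Hence $\delta_i(x)=F(x+e_i)-F(x)$ for some $F:\Z^d\to\Z$, and the hypothesis says that $F$ is harmonic. Thus $\delta_i$ is harmonic. It attains its maximum, so it is constant.
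\end{proof}

\subsection{Decision problems}

\begin{lemma}[Wang's argument]\label{lem:wang}
Fix $D$ and a computable family of matrices. If every non-empty $\cP(S)$ in the family has a fully periodic element, then it is decidable on this family whether $\cP(S)$ is empty.
\end{lemma}
\begin{proof}
Search simultaneously for a fully periodic solution of \eqref{eq:perfect} and for a finite box on which \eqref{eq:perfect} cannot be satisfied. By compactness, exactly one search stops.
\end{proof}

A \emph{domino set} is a finite set $\mathcal T$ with two relations $\mathcal H,\mathcal V\subset\mathcal T^2$. A \emph{tiling} is a map $\tau:\Z^2\to\mathcal T$ such that $(\tau(x),\tau(x+e_1))\in\mathcal H$ and $(\tau(x),\tau(x+e_2))\in\mathcal V$ for all $x$.

\begin{theorem}[Berger \cite{Ber}]\label{thm:berger}
It is undecidable whether a domino set admits a tiling.
\end{theorem}

We also use the standard reduction of satisfiability to $3$-colourability.

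\begin{lemma}[Garey, Johnson and Stockmeyer \cite{GJS}]\label{lem:gjs}
From a Boolean function $\Phi$ one can compute a finite graph containing a triangle $T_0T_1T_2$ and, for each input of $\Phi$, a vertex adjacent to $T_2$, with the following property. Properly colour the triangle with three colours, and give each input vertex the colour of $T_1$ (true) or of $T_0$ (false). This extends to a proper $3$-colouring of the graph if and only if the inputs satisfy $\Phi$.
\end{lemma}

\section{Proof of main results}

\begin{lemma}\label{lem:frob}
Let $S$ be the matrix of a perfect colouring of the Cayley graph of $D$. There are infinitely many primes $p$ such that, for every $\eta\in\cP(S)$, the colouring $x\mapsto\eta(px)$ belongs to $\cP(S)$.
\end{lemma}
\begin{proof}
Take a translation-invariant probability measure on $\cP(S)$, and let $w_i$ be the probability that the origin has colour $i$. Counting the edges between two colours gives $w_iS_{ij}=w_jS_{ji}$. As $S$ is irreducible, all $w_i$ are positive. So $S$ is similar to a real symmetric matrix, and $\mu_S$ has no repeated root. Therefore $\mu_S$ splits into distinct linear factors modulo infinitely many primes $p$. For these primes $S^p\equiv S\pmod p$, and hence
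\[
\sum_{u\in D}X^{pu}\eta\equiv\Delta^p\eta=\eta S^p\equiv\eta S\pmod p.
\]
The entries at both ends lie in $\{0,\ldots,|D|\}$. For $p>|D|$ the reduction does not change them, so $\sum_{u\in D}\eta(x+pu)=\eta(x)S$ for all $x$. It remains to replace $x$ by $px$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Fix $\eta\in\cP(S)$.

\begin{claim}
For each $0\leq s\leq d-1$, the colouring $\eta$ is a finite sum of bounded functions $\varphi$, each invariant under a subgroup of rank $s$ and satisfying $\ann(\eta)\subset\ann(\varphi)$.
\end{claim}

The case $s=0$ is trivial. Let $\varphi$ be a summand for some $s\leq d-2$, invariant under a subgroup $\Lambda$ of rank $s$. Choose a subspace $V\supset\Lambda$ of dimension $d-2$ and a vertex $u$ as in the definition of sharpness. Let $\kappa=\deg\mu_S$. The support of $\mu_S(\Delta)$ lies in $\kappa\conv(D)$ and contains its vertex $\kappa u$, so it meets $\kappa u+V$ only in $\kappa u$.

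Apply Theorem~\ref{thm:KS} to each coordinate of $\eta$ and multiply the results. We find that $\eta$, and so $\varphi$, is annihilated by a product of binomials $X^t-1$ with $t\notin V$. Lemma~\ref{lem:split} splits $\varphi$ into summands that keep the periods $\Lambda$ and gain such a period $t$. This proves the claim.\medbreak

Take $s=d-1$ and add together the summands whose period groups span the same hyperplane. We get $\eta=\varphi_1+\cdots+\varphi_m$, where $\varphi_i$ is bounded and invariant under a subgroup $\Lambda_i$ of rank $d-1$, and the hyperplanes $H_i=\R\Lambda_i$ are distinct. Let $\ell_i:\Z^d\to\Z$ be a surjective linear form vanishing on $\Lambda_i$. Choose $K\geq1$ such that
\[
K\Z^d\cap H_i\subset\Lambda_i\quad\text{and}\quad K\Z^d\subset\Lambda_i+\Lambda_j\qquad(i\neq j).
\]
Fix $i$ and $v\in K\Z^d$. For each $j\neq i$ choose $h_j\in\Lambda_j\cap(v+\Lambda_i)$. Then
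\[
(X^v-1)^{m-1}\varphi_i=\prod_{j\neq i}(X^{h_j}-1)\varphi_i=\prod_{j\neq i}(X^{h_j}-1)\eta
\]
has integer values. On a coset $C$ of $K\Z^d$, the function $\varphi_i$ depends only on $\ell_i(x)$. Taking $v$ with $\ell_i(v)=K$, we see that it is a polynomial in $\ell_i(x)$ modulo $\Z^k$:
\begin{equation}\label{eq:poly}
\varphi_i(x)\equiv\sum_{s=0}^{m-1}a_{i,C,s}\,\ell_i(x)^s\pmod{\Z^k}\qquad(x\in C),
\end{equation}
with $a_{i,C,s}\in(\R/\Z)^k$.

Choose distinct primes $p,q\nmid K$ from Lemma~\ref{lem:frob}, and powers $p'>1$ of $p$ and $q'>1$ of $q$ that are congruent to $1$ modulo $K$. Let $r$ be in the semigroup generated by $p'$ and $q'$. Replacing $\eta(x)$ by $\eta(rx)$ and $\varphi_i(x)$ by $\varphi_i(rx)$ gives a decomposition of an element of $\cP(S)$, with the same groups $\Lambda_i$ and the same bounds. It satisfies \eqref{eq:poly} with $r^sa_{i,C,s}$ in place of $a_{i,C,s}$.

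Suppose that a coordinate $\theta$ of some $a_{i,C,s}$, with $s\geq1$, is irrational. By Theorem~\ref{thm:fur}, $r^s\theta\to0$ along some sequence of such $r$. Pass to a subsequence along which the colourings, the summands and all coefficients converge. The limit is a decomposition of the same kind in which this coordinate is $0$. Rational coordinates have finite orbits, so they remain rational.

After finitely many repetitions, all $a_{i,C,s}$ with $s\geq1$ are rational. Then each $\varphi_i$ is fully periodic modulo $\Z^k$. Being bounded, it takes finitely many values.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm2}}

Take the decomposition just constructed, with its groups $\Lambda_i$ and forms $\ell_i$. The orbit closure of $(\varphi_1,\ldots,\varphi_m)$ is a subshift over a finite alphabet. Each of its points is again such a decomposition of an element of $\cP(S)$. Fix an invariant probability measure on this subshift.

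Let $A_i$ denote the limit of the averages over growing boxes in $\Lambda_i$. By the pointwise ergodic theorem, almost surely $A_i\varphi_j(x)$ exists for all $i,j,x$. Moreover, $\psi_i(x):=A_i\eta(x)$ is the conditional expectation of $\eta(x)$ given the $\Lambda_i$-invariant sets. A $\{0,1\}$-valued random variable agrees almost surely with its conditional expectation wherever the latter is $0$ or $1$. So we may fix a point of the subshift for which all these averages exist and
\begin{equation}\label{eq:zeroone}
\psi_i(x)_l\in\{0,1\}\ \Longrightarrow\ \eta(x)_l=\psi_i(x)_l
\end{equation}
for all $i$, all $x$ and all colours $l$.

The function $\psi_i$ is invariant under $\Lambda_i$ and satisfies $\Delta\psi_i=\psi_iS$. Its coordinates lie in $[0,1]$ and add up to $1$. For $j\neq i$, the function $A_i\varphi_j$ is invariant under $\Lambda_i+\Lambda_j$, so $\psi_i-\varphi_i$ is fully periodic. It follows that $\psi_i$ takes finitely many values and is fully periodic modulo $\Z^k$, and that
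\[
\pi:=\eta-\psi_1-\cdots-\psi_m
\]
is fully periodic. Let $L$ be a subgroup of finite index that preserves $\pi$ and, modulo $\Z^k$, every $\psi_i$. Let $L'\subset L$ be a subgroup of finite index contained in $(L\cap\Lambda_i)+(L\cap\Lambda_j)$ for all $i\neq j$.

\begin{claim}\label{cl:one}
For each colour $l$ and each coset $C'$ of $L'$, at most one of the functions $\psi_i(\cdot)_l$ is non-constant on $C'$.
\end{claim}

Suppose that this fails for $i\neq j$, and let $C$ be the coset of $L$ containing $C'$. On $C$, the values of $\psi_i(\cdot)_l$ lie in $[0,1]$, are congruent modulo $1$, and are not all equal. So they lie in $\{0,1\}$, and \eqref{eq:zeroone} gives $\psi_i(\cdot)_l=\eta(\cdot)_l$ on $C$. The same holds for $j$. Thus the restriction of $\eta(\cdot)_l$ to $C$ is invariant under both $L\cap\Lambda_i$ and $L\cap\Lambda_j$. It is therefore constant on $C'$, a contradiction.\medbreak

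We now make each $\psi_i$ fully periodic. Choose $v\in L'$ with $\ell_i(v)>0$, and put $B=2\max_{u\in D}\ell_i(u)$. The slab $0\leq\ell_i\leq B$ is finite modulo $\Lambda_i$, so two of the translates $\psi_i(\cdot+jv)$ agree on it. Thus some such translate $\psi$ and some positive multiple $h$ of $v$ satisfy $\psi(x+h)=\psi(x)$ on the slab. Define
\[
\psi_i'(x)=\psi\bigl(x-\lfloor\ell_i(x)/\ell_i(h)\rfloor h\bigr).
\]
This function is invariant under $\Lambda_i+\Z h$ and agrees with $\psi$ on $0\leq\ell_i\leq B+\ell_i(h)$. Every set $x+(D\cup\{0\})$ can be moved into the latter slab by a multiple of $h$. Hence $\Delta\psi_i'=\psi_i'S$. Also, each value $\psi_i'(x)$ equals $\psi_i(x')$ for some $x'\in x+L'$.

The function $\eta'=\pi+\psi_1'+\cdots+\psi_m'$ is fully periodic and satisfies $\Delta\eta'=\eta'S$. Its coordinates add up to $1$. By Claim~\ref{cl:one}, for each $x$ and $l$ there is $x'\in x+L'$ with $\eta'(x)_l=\eta(x')_l\in\{0,1\}$. So $\eta'$ is a colouring and belongs to $\cP(S)$.\hfill$\Box$

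\subsection{Line systems}

We prove Theorem~\ref{thm3} by three reductions: from dominoes to line systems, from line systems to networks, and from networks to perfect colourings.

A \emph{line system} is a finite alphabet $\mathcal A$ with a relation $R\subset\mathcal A^3\times\Z_{35}$. A \emph{solution} is a triple of maps $u_1,u_2,u_3:\Z\to\mathcal A$ such that
\[
\bigl(u_1(x_1),u_2(x_2),u_3(x_3),x_3\bmod35\bigr)\in R\qquad\text{whenever }x_1+x_2+x_3=0.
\]

Let $p\geq5$ be prime, let $\nu_p$ be the $p$-adic valuation, and let $U_p$ be the group of units of $\Z_{p^2}$. We call a triple $(\alpha_1,\alpha_2,\alpha_3)\in U_p^3$
\begin{itemize}
\item \emph{admissible} if $\alpha_1+\alpha_2+\alpha_3=0$, or if $\alpha_i+\alpha_j\in\{0,-p\alpha_l\}$ for some ordering $i,j,l$ of the indices;
\item \emph{flat} if $\alpha_1+\alpha_2+\alpha_3\equiv0\pmod p$;
\item a \emph{step} if $\alpha_1+\alpha_2=-p\alpha_3$ and $\alpha_3\not\equiv\pm\alpha_1\pmod p$.
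\end{itemize}

\begin{lemma}\label{lem:rigid}
Let $f_1,f_2,f_3:\Z\to U_p$ be such that $(f_1(x_1),f_2(x_2),f_3(x_3))$ is admissible whenever $x_1+x_2+x_3=0$. Suppose that there are integers $c_i^0$ with sum zero such that $f_i(c_i^0+y)\equiv y\pmod p$ for all $y$ prime to $p$. Then, for every $K\geq 0$, there are integers $c_i$ with sum zero and integers $\lambda_\nu\equiv1\pmod p$ such that
\begin{equation}\label{eq:levels}
f_i(c_i+p^\nu y)=\lambda_\nu y\quad\text{in }\Z_{p^2}\qquad(0\leq\nu\leq K,\ p\nmid y).
\end{equation}
\end{lemma}
\begin{proof}
After translating, we may assume that $c_i^0=0$. In this proof a \emph{unit} is an integer prime to $p$. For a unit $x$, write $f_i(x)=x+pg_i(x)$ with $g_i(x)\in\Z_p$. If three units add up to zero, then no two of them cancel modulo $p$. Admissibility then gives $g_1(x_1)+g_2(x_2)+g_3(x_3)=0$. Consequently, for $i\neq j$ and $h\in\{1,2\}$,
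\[
g_i(x+h)-g_i(x)=g_j(y+h)-g_j(y)
\]
whenever $x$, $x+h$, $y$, $y+h$ and $x+y+h$ are units. Any two values of $x$ have a common $y$, since $y$ has to avoid at most four residues modulo $p$. So $g_i(x+h)-g_i(x)$ is a constant $\delta_h$, independent of $i$, whenever $x$ and $x+h$ are units. The units $1,2,3$ show that $\delta_2=2\delta_1$.

Consecutive units differ by $1$ or $2$. Therefore $g_i(x)=\delta_1x+d_i$, where the $d_i$ may be taken to be integers with sum zero. With $c_i=-pd_i$ and $\lambda_0=1+p\delta_1$, we obtain \eqref{eq:levels} for $\nu=0$.

Next let $y$ be a unit, fix an index $l$, and put $\alpha_l=f_l(c_l+py)$. Choose a unit $x\not\equiv\pm\alpha_l\pmod p$. For the other two indices put $\alpha_i=f_i(c_i+x)$ and $\alpha_j=f_j(c_j-x-py)$. Then $\alpha_i+\alpha_j=-py\neq0$. None of $\alpha_i+\alpha_l$, $\alpha_j+\alpha_l$ and $\alpha_i+\alpha_j+\alpha_l$ is divisible by $p$. So admissibility forces $\alpha_i+\alpha_j=-p\alpha_l$, that is, $\alpha_l\equiv y\pmod p$.

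Thus the maps $y\mapsto f_i(c_i+py)$ satisfy the hypotheses with $c_i^0=0$, and we may repeat the argument. Treating level $\nu$ changes the $c_i$ by multiples of $p^{\nu+1}$, which preserves \eqref{eq:levels} at the lower levels.
\end{proof}

\begin{proposition}\label{prop:line}
From a domino set one can compute a line system that has a solution if and only if the domino set admits a tiling.
\end{proposition}
\begin{proof}
Let $\mathcal A=\Z_{35}\times U_5\times U_7\times\mathcal T$. Three letters $(\kappa_i,\alpha_i,\beta_i,t_i)$ and a residue $r$ are related if the following conditions hold.
\begin{enumerate}[(i)]
\item $\kappa_1+\kappa_2+\kappa_3=0$ and $\kappa_3=r$. For each $i$, $\alpha_i\equiv\kappa_i\pmod5$ unless $5\mid\kappa_i$, and $\beta_i\equiv\kappa_i\pmod7$ unless $7\mid\kappa_i$.
\item The triples $\alpha$ and $\beta$ are admissible.
\item If $\alpha$ and $\beta$ are flat, then $t_1=t_3$. If $\alpha$ is a step and $\beta$ is flat, then $(t_1,t_3)\in\mathcal H$. If $\alpha$ is flat and $\beta$ is a step, then $(t_1,t_3)\in\mathcal V$.
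\end{enumerate}

Let $\tau$ be a tiling. Put $\theta_1=\theta_2=35/3$, $\theta_3=-70/3$ and $A_i=x_i+\theta_i$. The $A_i$ are non-zero and have non-negative valuations at $5$ and $7$. Define
\[
u_i(x_i)=\bigl(x_i,\ 5^{-\nu_5(A_i)}A_i,\ 7^{-\nu_7(A_i)}A_i,\ \tau(\nu_5(A_i),\nu_7(A_i))\bigr),
\]
where the first three entries are reduced modulo $35$, $25$ and $49$. Condition (i) is clear.

If $\sum x_i=0$, then $\sum A_i=0$. There are two cases at the prime $5$. Either the three valuations agree, and $\sum\alpha_i=0$. Or $A_i$ and $A_j$ have the same valuation, that of $A_l$ exceeds it by some $s\geq1$, and $\alpha_i+\alpha_j=-5^s\alpha_l$. In both cases $\alpha$ is admissible. It can be flat only in the first case, and it can be a step only in the second case with $l=3$ and $s=1$. The same holds for $\beta$ at the prime $7$. This gives (ii) and (iii).

Conversely, take a solution. By (i), $\kappa_i(x)=x-c_i^0$ for some integers $c_i^0$ with sum zero. So Lemma~\ref{lem:rigid} applies to the $\alpha_i$ and to the $\beta_i$. Fix $K$. Formula \eqref{eq:levels} depends only on the $c_i$ modulo $p^{K+2}$, so by the Chinese remainder theorem we may use the same $c_i$ for both primes. Translate the arguments so that $c_i=0$.

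Consider $x_1+x_2+x_3=0$ with all valuations at most $K$. By \eqref{eq:levels}, if the valuations at $p$ are equal, then the corresponding triple is flat. If they are $\nu,\nu,\nu+1$ and $x_3/p^{\nu+1}\not\equiv\pm x_1/p^\nu\pmod p$, then it is a step.

For $0\leq\nu,\nu'\leq K$, let $E(\nu,\nu')$ be the set of integers with valuation $\nu$ at $5$ and $\nu'$ at $7$. Given $x,x'$ in this set, some $x_3$ in it has $x+x_3$ and $x'+x_3$ in it as well. Indeed, at each prime we have to avoid only two of at least four leading digits. By (iii), $t_1(x)=t_3(x_3)=t_1(x')$. Hence $t_1$ has a constant value $\tau(\nu,\nu')$ on $E(\nu,\nu')$. Every $x_3$ in the set has such a partner $x$, so $t_3$ has the same constant value.

For $\nu<K$, choose $x_1\in E(\nu,\nu')$ and $x_3\in E(\nu+1,\nu')$ whose leading digits make $\alpha$ a step and $\beta$ flat. Then $(\tau(\nu,\nu'),\tau(\nu+1,\nu'))\in\mathcal H$. The relation $\mathcal V$ is obtained in the same way. Thus arbitrarily large squares can be tiled, and compactness gives a tiling of $\Z^2$.
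\end{proof}

\subsection{Networks}

Let $\Omega=\{1,2,3\}$ and $\Pi=\Z_2^2\times\{1,2\}$. Index the coordinates of $\Z^{11}$ by $\Omega\sqcup\Pi$, and put $\sigma(z)=\sum_{i\in\Pi}z_i\bmod35$.

A \emph{law} over an abelian group $G$ consists of a multiset $\cM$ of eight elements of $G$ and, for each $r\in\Z_{35}$, a multiset $\cM_r$ of three elements of $G$. A map $P:\Z^{11}\to G$ \emph{obeys} the law if, for all $z$ and both signs, we have the equalities of multisets
\[
\{P(z\pm e_i)-P(z)\}_{i\in\Pi}=\pm\cM,\qquad\{P(z\pm e_i)-P(z)\}_{i\in\Omega}=\pm\cM_{\sigma(z)}.
\]
A \emph{network} is a finite directed multigraph without loops, with a law over $\Z_4$ at each vertex and a law over $\Z_4^2$ at each edge. A \emph{solution} assigns a map $P_v:\Z^{11}\to\Z_4$ to each vertex $v$, so that $P_v$ obeys the law of $v$ and $(P_v,P_w)$ obeys the law of each edge from $v$ to $w$.

\begin{proposition}\label{prop:net}
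From a line system one can compute a network that has a solution if and only if the line system has one.
\end{proposition}
\begin{proof}
\emph{Step 1: a problem on $3$-colourings.} Encode the letters by binary words. Encode $r\in\Z_{35}$ by bits $k_1,\ldots,k_{34}$, where $k_j$ is true exactly when $r=j$. Let $\Phi$ say that its inputs encode letters $a_1,a_2,a_3$ and a residue $r$ with $(a_1,a_2,a_3,-r)\in R$. Take the graph of Lemma~\ref{lem:gjs} and call its edges \emph{ordinary}. Add a \emph{switch edge} from each $k_j$ to $T_1$. Let $W_i$ be the set of input vertices for $a_i$, and add $T_0,T_1,T_2$ to both $W_1$ and $W_2$.

The line system has a solution if and only if there are maps $\tau_v:\Z^2\to\Omega$, one for each vertex, with the following properties.
\begin{enumerate}[(a)]
\item The ends of an ordinary edge have different colours at every $(x,y)$.
\item The ends of the switch edge at $k_j$ have equal colours at $(x,y)$ exactly when $x+y\equiv j\pmod{35}$.
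\item The map $\tau_v$ depends only on $x$ for $v\in W_1$, only on $y$ for $v\in W_2$, and only on $x+y$ for $v\in W_3$.
\end{enumerate}
Indeed, (c) makes the colours of the triangle constant, and Lemma~\ref{lem:gjs} applies at each point with $(x_1,x_2,x_3)=(x,y,-x-y)$.

\emph{Step 2: the laws.} We write multiplicities as exponents. Every vertex of the graph gets the law $\cM=\{0^4,2^4\}$, $\cM_r=\{2,0^2\}$. Every edge gets the law in which $\cM$ contains each element of $\{0,2\}^2$ twice and
\[
\cM_r=\{(2,0),(0,2),(0,0)\}.
\]
The only exception is that the switch edge at $k_j$ has $\cM_j=\{(2,2),(0,0)^2\}$.

Let $a=(0,1)$ and $b=(0,2)$, as elements of $\Pi$. Add three mutually adjacent vertices $\rho_1,\rho_2,\rho_3$. Give them, and the edges between them, the laws obeyed by
\begin{equation}\label{eq:ref}
P_{\rho_1}(z)=z_b,\qquad P_{\rho_2}(z)=z_a,\qquad P_{\rho_3}(z)=z_a+z_b\pmod4.
\end{equation}
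Finally, add an edge from each $v\in W_i$ to $\rho_i$, with $\cM_r=\{(2,0),(0,0)^2\}$ and
\[
\cM=\begin{cases}\{(0,1),(0,0)^3,(2,0)^4\}&\text{if }i=1,2,\\ \{(0,1),(2,1),(0,0)^3,(2,0)^3\}&\text{if }i=3.\end{cases}
\]

\emph{Step 3: from colourings to a solution.} Suppose that (a)--(c) hold. At the point $(0,0)$, the ends of every ordinary edge and of every switch edge have different colours. There are three non-zero linear forms on $\Z_2^2$. So we can assign such a form $\lambda_v$ to each vertex of the graph of Step~1, with different forms at adjacent vertices.

For $z\in\Z^{11}$ let $x=\sum_\xi z_{(\xi,1)}$ and $y=\sum_\xi z_{(\xi,2)}$, so that $\sigma(z)\equiv x+y$. Let $\varepsilon_v=1$ if $v\in W_3$ and $\varepsilon_v=0$ otherwise. Use \eqref{eq:ref} for the $\rho_i$, and define
\[
P_v(z)=2\Bigl(z_{\tau_v(x,y)}+\sum_{(\xi,j)\in\Pi}\lambda_v(\xi)z_{(\xi,j)}+\varepsilon_vy\Bigr)\bmod4.
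\]
For $i\in\Omega$, the increment of $P_v$ along $\pm e_i$ is $2$ if $i=\tau_v(x,y)$, and $0$ otherwise. By (a) and (b), all conditions on $\Omega$ hold.

Fix $z$, $j$ and a sign. The increment of $P_v$ along $\pm e_{(\xi,j)}$ is $2\lambda_v(\xi)$ plus an element of $\{0,2\}$ that does not depend on $\xi$. As $\xi$ varies, the increments therefore take each value in $\{0,2\}$ twice. For adjacent vertices the pairs of increments run through $\{0,2\}^2$. This gives the conditions on $\Pi$ for the graph of Step~1.

By (c), the increment along $\pm e_b$ is $0$ for $v\in W_1$, and the increment along $\pm e_a$ is $0$ for $v\in W_2$. For $v\in W_3$, the increments along $e_a$ and $e_b$ differ by $2$, and so do those along $-e_a$ and $-e_b$. Hence the edges to the $\rho_i$ obey their laws as well.

\emph{Step 4: from a solution to colourings.} Take a solution of the network. Each $P_{\rho_i}$ satisfies the hypotheses of Lemma~\ref{lem:harm} with $M=4$, so its increments are constant. By the laws on the triangle $\rho_1\rho_2\rho_3$, formula \eqref{eq:ref} holds up to additive constants after a permutation of the coordinates in $\Pi$. Such a permutation preserves all laws, so we may assume that it is the identity.

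The edges to the $\rho_i$ now say that, for all $z$,
\begin{align*}
P_v(z+e_b)&=P_v(z)&&(v\in W_1),\\
P_v(z+e_a)&=P_v(z)&&(v\in W_2),\\
P_v(z+e_a)&=P_v(z+e_b)+2&&(v\in W_3).
\end{align*}
At $z=xe_a+ye_b$, let $\tau_v(x,y)$ be the unique $i\in\Omega$ with $P_v(z+e_i)\neq P_v(z)$. The three identities give (c), and the conditions on $\Omega$ give (a) and (b).
\end{proof}

The last reduction joins all the laws of a network into a single matrix. Each map $P_v$ is carried along lines of a three-dimensional torus. In the two other directions it is hidden by a uniformly distributed mask.

\begin{proposition}\label{prop:glue}
Let $n\geq60$. From a network one can compute an irreducible symmetric matrix $S$ with zero diagonal such that the grid $\Z^n$ has a perfect colouring with matrix $S$ if and only if the network has a solution.
\end{proposition}
\begin{proof}
\emph{Step 1: the matrix.} Let $M$ be a multiple of $35$ larger than the number of vertices and the number of edges. Name the vertices by distinct elements of $\Z_M$, and likewise the edges. We label some axis-parallel lines of $\Z_M^3$.
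\begin{itemize}
\item For each vertex $v$, the line $\Z_M\times\{v\}\times\{0\}$ has label $v$.
\item For each edge $s$ from $v$ to $w$, the lines $\{s\}\times\{v\}\times\Z_M$ and $\{s\}\times\Z_M\times\{1\}$ have label $v$, and the line $\{s\}\times\{w\}\times\Z_M$ has label $w$.
\end{itemize}
No three labelled lines meet. Two of them meet only at the points $(s,v,0)$, $(s,w,0)$ and $(s,v,1)$, where their labels agree, and at $(s,w,1)$, where their labels are $v$ and $w$.

To each $t\in\Z_M^3$ we attach a law $(\cM^t,\cM^t_r)$ over $\Z_4^3$. Its $j$-th coordinate refers to the line through $t$ parallel to the $j$-th axis, and the coordinates of unlabelled lines are $0$. If the only label present at $t$ is $v$, we copy the law of $v$ diagonally into the labelled coordinates. At $(s,w,1)$ we place the law of the edge $s$ in the two labelled coordinates.

Split the $n$ coordinates of $\Z^n$ into blocks $B_1,B_2,B_3$ of size $16$, the blocks $B_4=\Omega$ and $B_5=\Pi$, and a block $B_6$ of size $n-59$. The colours are the pairs $(c,g)\in\Z_M^6\times\Z_4^3$. Write $t=(c_1,c_2,c_3)$ and $r=c_5\bmod35$. For each $j$ and each sign, the matrix $S$ prescribes that a vertex of colour $(c,g)$ has $|B_j|$ neighbours of the form $(c\pm e_j,g')$. The multiset of their components $g'$ is
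\[
\begin{cases}
\{g':g'_j=g_j\}&\text{if }j=1,2,3,\\
g\pm\cM^t_r&\text{if }j=4,\\
g\pm\cM^t&\text{if }j=5,\\
g\text{ repeated }n-59\text{ times}&\text{if }j=6.
\end{cases}
\]
This matrix is symmetric and has zero diagonal. It is irreducible, because every $c$ can be reached, and moving back and forth with $j=1,2$ changes $g$ arbitrarily.

Let $\bar c:\Z^n\to\Z_M^6$ be the homomorphism that adds up the coordinates in each block. For $x\in\Z^n$, let $z\in\Z^{11}$ be its part in $\Omega\sqcup\Pi$.

\emph{Step 2: from a solution to a perfect colouring.} Let $(P_v)$ solve the network. Let $\omega:\Z^n\to\Z_4^3$ be a homomorphism that, for $j=1,2,3$, maps the sixteen basis vectors of $B_j$ bijectively onto $\{g:g_j=0\}$, and that vanishes on the other blocks. For $t\in\Z_M^3$, let $P^t$ be the triple of maps named by the labels of the three lines through $t$, with the zero map for an unlabelled line. Then $P^t$ obeys the law of $t$. Give $x$ the colour
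\[
\bigl(\bar c(x),\ P^t(z)+\omega(x)\bigr),\qquad t=(\bar c_1(x),\bar c_2(x),\bar c_3(x)).
\]
A move in $B_j$, with $j\leq3$, keeps $t$ on its $j$-th line, so it keeps $g_j$. For a fixed sign, the sixteen such moves lead to the same new point $t$, and $\omega$ makes the other two coordinates of $g$ run through $\Z_4^2$. Moves in $B_4$ and $B_5$ follow the law of $t$. Moves in $B_6$ do not change $g$. So the colouring is perfect with matrix $S$.

\emph{Step 3: from a perfect colouring to a solution.} Let $x\mapsto(c(x),g(x))$ be perfect with matrix $S$. Every coordinate of $c$ has increments in $\{0,\pm1\}$, and at each vertex the increments $1$ and $-1$ occur equally often. By Lemma~\ref{lem:harm}, the increments of $c$ are constant. Exactly $|B_j|$ basis vectors of $\Z^n$ change $c$ by $\pm e_j$. So, after a signed permutation of the coordinates and a translation, we have $c=\bar c$.

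It follows that, for $j\leq3$, the function $g_j$ is invariant under the basis vectors of $B_j$. Fix one such vector $f_j$ for each $j\leq 3$. For $t\in\{0,\ldots,M-1\}^3$, the map
\[
z\longmapsto g(z+t_1f_1+t_2f_2+t_3f_3)
\]
obeys the law of $t$, and its $j$-th coordinate does not depend on $t_j$. Thus every axis-parallel line of $\Z_M^3$ carries a well-defined map $\Z^{11}\to\Z_4$.

Let $P_v$ be the map carried by $\Z_M\times\{v\}\times\{0\}$. It obeys the law of $v$. Where two lines with equal labels meet, their maps have the same increments. Hence every line with label $v$ carries $P_v$ up to an additive constant. The law at $(s,w,1)$ then shows that $(P_v,P_w)$ obeys the law of the edge $s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

By Propositions~\ref{prop:line}, \ref{prop:net} and~\ref{prop:glue}, from a domino set we can compute an irreducible symmetric matrix $S$ with zero diagonal such that $\cP(S)\neq\emptyset$ on the grid $\Z^n$ if and only if the domino set admits a tiling. Theorem~\ref{thm:berger} gives the undecidability. By Lemma~\ref{lem:wang}, for one of these matrices the set $\cP(S)$ is non-empty and has no fully periodic element.\hfill$\Box$

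\end{document}
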